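\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\acc}{\mathfrak{a}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Compressible flow outside a rotating obstacle]
{A short proof of global existence for three-dimensional isentropic compressible Navier--Stokes flow outside a rotating obstacle}
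\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the isentropic compressible Navier--Stokes equations outside a rotating obstacle, with Navier-slip boundary condition and far-field vacuum, have a unique global classical solution when the initial mass is small. The initial velocity and the angular velocity may be large. The result was stated by Chen and Zhang. Two assertions in their statement, the constant in the density bound and the behaviour of $U_t$ at spatial infinity, are false in general. We give counterexamples and prove corrected versions. The uniform bounds come from one differential inequality and one identity along particle paths.
\end{abstract}
\keywords{compressible Navier--Stokes equations, rotating obstacle, Navier-slip condition, small mass, vacuum}
\subjclass[2010]{35Q30; 76N10; 76U05}
\maketitle

\section{Introduction}

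In a frame attached to an obstacle that rotates about the $x_3$-axis with angular speed $\omega(t)$, the density $\rho\ge0$ and the velocity $U$ of a viscous isentropic gas satisfy
\begin{equation}\label{eq}
\begin{cases}
\rho_t+(U-\omega\xi)\cdot\nabla\rho+\rho\dv U=0,\\
\rho\big(U_t+(U-\omega\xi)\cdot\nabla U+\omega e_3\times U\big)-LU+\nabla P=0
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$. Here $\xi=e_3\times x$, $P=P(\rho)=a\rho^\gamma$ with $a>0$ and $\gamma>1$, and
\[
LU=2\mu\dv\D(U)+\lambda\nabla\dv U,\qquad \mu>0,\quad 2\mu+3\lambda>0,
\]
where $\D(U)$ is the symmetric part of $\nabla U$. The domain $\Omega=\R^3\setminus\cS$ is the exterior of a compact obstacle with smooth boundary, and $n$ is its outer unit normal. Given a friction coefficient $0\le\alpha\in C^\infty(\partial\Omega)$, put $\cB z=(\D(z)n+\alpha z)_\tau$, where $\tau$ denotes the tangential part. Since $\D(\xi)=0$, the Navier-slip, far-field and initial conditions read
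\begin{equation}\label{bc}
\begin{cases}
(U-\omega\xi)\cdot n=0,\quad \cB(U-\omega\xi)=0&\text{on }\partial\Omega,\\
(\rho,U)\to(0,0)&\text{as }|x|\to\infty,\\
(\rho,U)=(\rho_0,U_0)&\text{at }t=0.
\end{cases}
\end{equation}

For incompressible flow around a rotating body, the local $L^2$ theory is due to Hishida \cite{Hishida}. In the compressible case, Kra\v{c}mar, Ne\v{c}asov\'a and Novotn\'y \cite{KNN} constructed weak solutions, and Farwig and Pokorn\'y \cite{FP} studied a linearized model. The work closest to ours is that of Chen and Zhang \cite{CZ}, whose main theorem asserts global classical solvability of \eqref{eq}--\eqref{bc} for small mass.

Without rotation, Huang, Li and Xin \cite{HLX} obtained global classical solutions with vacuum and small energy, using Hoff's two time-weighted functionals \cite{Hoff} and Zlotnik's inequality. This is also the scheme of \cite{CZ}, and of the results for slip conditions by Cai and Li \cite{CL}, Cai, Li and L\"u \cite{CLL}, and Xu and Zhong \cite{XZ}. A second route to the density bound uses the potential $\Delta^{-1}\dv(\rho U)$; see Lions \cite{Lions} and Desjardins \cite{Des}. For heat-conducting flow in $\R^3$, see Wen and Zhu \cite{WZ}, who assume small mass, and Li \cite{Li}. The second route was carried over to plane domains in \cite{FLL,FH,FJLL}.

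We use the following notation.

$\bullet$ $\nu=2\mu+\lambda$, $\jx=(1+|x|^2)^{1/2}$, and $B_R=\{|x|<R\}$. Only to fix notation, we take $\cS\subset B_1$. We extend $n$ and $\alpha$ smoothly, with support in $B_2$.

$\bullet$ $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, $\int$ means $\int_\Omega dx$, and $L^p_tZ$, $H^1_tZ$, $C_tZ$ are spaces of $Z$-valued functions on $[0,T]$.

$\bullet$ $D^1=\{z\in L^6:\nabla z\in L^2\}$, which includes the far-field condition, and $D^2=\{z:\nabla^2z\in L^2\}$. We set $V=\{z\in D^1:z\cdot n=0\text{ on }\partial\Omega\}$, with norm $\|\nabla z\|_2$.

$\bullet$ $\cW^k=H^k\cap W^{k,6}$ and $\cE=\{h\in D^1:\nabla h\in\cW^1\}$. Then $H^1\subset\cW^0$, the spaces $\cW^1$ and $\cE$ are algebras of bounded continuous functions, and $\cE\cdot\cW^2\subset\cW^2$.

$\bullet$ $\Theta h=\xi\cdot\nabla h$ for scalars and $\Theta z=\xi\cdot\nabla z-e_3\times z$ for vectors. The time derivative in the inertial frame is $z^\circ=z_t-\omega\Theta z$. Both operations commute with $\dv$, $L$ and the gradient of scalars.

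$\bullet$ $b\in D^1$ is the unique solution (see Section 2) of the steady problem
\begin{equation}\label{b}
Lb=0\ \text{ in }\Omega,\qquad (b-\xi)\cdot n=0,\quad\cB(b-\xi)=0\ \text{ on }\partial\Omega.
\end{equation}

\begin{theorem}\label{main}
Let $\omega\in W^{3,\infty}(0,\infty)$ and $M,\bar\rho>0$. Suppose that
\begin{gather}
U_0\in D^1\cap D^2,\quad\rho_0\in L^1\cap\cW^2,\quad P(\rho_0)\in\cW^2,\quad|x|\sqrt{\rho_0}\in L^\infty,\label{data1}\\
0\le\rho_0\le\bar\rho,\qquad\|\nabla U_0\|_2\le M,\label{data2}
\end{gather}
that $U_0$ satisfies the slip conditions in \eqref{bc} at $t=0$, and that
\begin{equation}\label{data3}
-LU_0+\nabla P(\rho_0)=\sqrt{\rho_0}\,g\quad\text{for some }g\in L^2.
\end{equation}
There is $\varepsilon>0$, depending only on $\mu,\lambda,a,\gamma,\bar\rho,M$, the pair $(\Omega,\alpha)$ and a bound for $\|\omega\|_{W^{1,\infty}}$, with the following property. If $m_0=\int\rho_0\le\varepsilon$, then \eqref{eq}--\eqref{bc} has a unique global classical solution such that, for all $0<t_0<T<\infty$,
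\begin{equation}\label{class}
\begin{cases}
\rho,P\in C([0,T];\cW^2),\qquad\sqrt\rho\,U_t\in L^\infty(0,T;L^2),\\
\nabla U\in C([0,T];H^1)\cap L^\infty(t_0,T;\cW^2),\\
U^\circ\in L^\infty(t_0,T;D^1\cap D^2),\qquad U^{\circ\circ}\in L^2(t_0,T;D^1).
\end{cases}
\end{equation}
For all $t\ge0$,
\begin{equation}\label{upper}
0\le\rho\le2\hat\rho,\qquad\hat\rho=\max\Big\{\bar\rho,\ \big(a^{-1}\nu\|\omega\|_{L^\infty}\|\dv b\|_\infty\big)^{1/\gamma}\Big\}.
\end{equation}
The regularity
\begin{equation}\label{Ut}
U_t\in L^\infty(t_0,T;D^1\cap D^2)\cap H^1(t_0,T;D^1)
\end{equation}
holds on $\Omega\cap B_R$ for every $R$. It holds on all of $\Omega$ if $\jx^2\rho_0$ and $\jx^2P(\rho_0)$ belong to $H^2$, in particular if $\rho_0$ has compact support. If $\operatorname{supp}\rho_0\subset\overline{B_{R_0}}$, then $\operatorname{supp}\rho(t)\subset\overline{B_{R_0+Ct}}$ with $C$ independent of $t$.
\end{theorem}

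The hypotheses are weaker than those of \cite[Theorem 1.1]{CZ}. There $\omega\in W^{4,1}(0,\infty)$, the constant $M$ also bounds $\|\nabla^2U_0\|_2$, and $\alpha\not\equiv0$ if $\cS$ is axisymmetric. As in \cite[Proposition 3.1]{CZ}, we let $\varepsilon$ depend on $\alpha$.

The conclusions differ in two places. In \cite{CZ} the bound $\rho\le2\bar\rho$, and \eqref{Ut} on all of $\Omega$, are claimed without restriction. Our bound is $2\bar\rho$ whenever $P(\bar\rho)\ge\nu\|\omega\|_{L^\infty}\|\dv b\|_\infty$, which can always be arranged by enlarging the upper bound $\bar\rho$. We do not prove the two unrestricted claims, because they are false.

\begin{theorem}\label{counter}
Let $\bar\rho>1$. In each of the following cases there are data with $U_0=0$ and arbitrarily small mass that satisfy the hypotheses of Theorem \ref{main}, and whose solution has the stated property.

(1) For any $\mu,\lambda,a,\gamma$, for a suitable ball $\cS\ni0$, constant $\alpha>0$ and $\omega\in C_c^\infty(0,\infty)$, all independent of the mass, we have $\sup\rho>2\bar\rho$.

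(2) If $\gamma\le5/4$ and $\omega(0)=0$, then $U_t(t)\notin D^2$ for almost every $t$ with $\omega(t)\ne0$.
\end{theorem}

We prove uniqueness in a class containing that of \cite{CZ}, so no other solution can satisfy those claims. In \cite{CZ} the boundary data are lifted by a solenoidal field cut off at distance $1/\epsilon$. Its Laplacian has size $\epsilon$ on a set of volume $\epsilon^{-3}$, hence $L^{6/5}$ norm of order $\epsilon^{-3/2}$, whereas the energy estimate there uses $\epsilon^{1/6}$.

Our proof rests on three observations. First, we lift the boundary data by $\omega b$. Every source term then carries a factor $\rho$, and for small mass the dissipation dominates the $H^1$ energy. One differential inequality bounds this energy for all time. Second, we add to the material derivative a skew matrix that preserves tangency. Corrections that restore tangency appear in \cite{CL,CZ}. Ours is a linear transport, so it also applies to test functions. The weak formulation can then be differentiated in time with no integration by parts, and the unbounded drift $\omega\xi$ causes no difficulty. Third, up to a small error, the effective viscous flux is the material derivative of the Neumann potential of $\rho U$. This is the idea of \cite{Lions,Des}. The variational form that we use, Lemma \ref{flux}, is a three-dimensional version of the transport commutator identity of Fan, Jiang, Li and L\"u \cite{FJLL}.

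As a result the bootstrap needs no basic energy inequality, second Hoff functional, time weights, Zlotnik inequality or vorticity estimates in local frames. The same two identities also give the local theory and the higher regularity, whose proofs are omitted in \cite{CZ}. Only standard linear results are quoted.

Section 2 collects the linear tools. Theorem \ref{main} is proved in Section 3, the core being Section \ref{core}. Theorem \ref{counter} is proved in Section 4.

\section{Preliminaries}

For $z\in D^1$, the Sobolev and Morrey inequalities give
\begin{equation}\label{sob}
\|z\|_6\le C\|\nabla z\|_2,\qquad\|z\|_\infty\le C(\|\nabla z\|_2+\|\nabla z\|_4).
\end{equation}
We write $[z]=|\nabla z|+1_{B_2}|z|$, so that $\|[z]\|_p\le C(\|\nabla z\|_2+\|\nabla z\|_p)$ for $z\in D^1$ and $2\le p\le\infty$.

Korn's inequality $\|\nabla z\|_2\le C\|\D(z)\|_2$ holds on $D^1$ for every obstacle. Indeed, by Korn's inequality on $\Omega\cap B_2$, there is an infinitesimal rigid motion $r$ with $\|z-r\|_{H^1(\Omega\cap B_2)}\le C\|\D(z)\|_2$. Extend $z-r$ into $\cS$, add $r$ back, and use the Fourier transform on $\R^3$. Hence the form
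\[
\cA(z,\phi)=\int\Big(2\mu\,\D(z):\D(\phi)+\lambda\dv z\dv\phi+2\mu\dv\big(\alpha(z\cdot\phi)n\big)\Big)
\]
is bounded, symmetric and coercive on $V$. Its last term equals $2\mu\int_{\partial\Omega}\alpha z\cdot\phi$, so it is the form of $-L$ with the condition $\cB z=0$. For tangent $z$, differentiating $z\cdot n=0$ along the boundary gives
\begin{equation}\label{curl}
\tfrac12\curl z\times n=\cB z+z\cdot\nabla n-\alpha z\quad\text{on }\partial\Omega.
\end{equation}

We quote the following elliptic estimates.

\begin{lemma}\label{ell}
(1) Let $Z^k$ denote either $H^k$ or $\cW^k$, $k\ge0$. If $z\in V$ is a weak solution of $Lz=G$, $\cB z=h_\tau$, with $G\in Z^k$ and $h\in Z^{k+1}$, then
\[
\|\nabla z\|_{Z^{k+1}}\le C\big(\|G\|_{Z^k}+\|h\|_{Z^{k+1}}+\|\nabla z\|_2\big).
\]

(2) For a vector field $G\in L^2$, define the scalar $QG\in D^1$ by $\int\nabla QG\cdot\nabla\varphi=\int G\cdot\nabla\varphi$ for all $\varphi\in D^1$. Then $\nabla Q$ is bounded on $L^2\cap W^{k,p}$ for $2\le p<\infty$ and $k=0,1$.
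\end{lemma}

Part (1) is the local regularity theory for coercive elliptic systems \cite{ADN}, summed over a covering by unit balls. On interior balls one first subtracts the mean of $z$. Part (2) is the boundedness of the Helmholtz projection; see \cite{SS} and \cite[Lemma 5.6]{NS}.

Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. The Lax--Milgram lemma gives a unique solution $b\in\zeta\xi+V$ of \eqref{b}, and $b$ is smooth. The field $(1-\zeta)b$ is the convolution of a test function with the fundamental matrix of $L$, which is homogeneous of degree $-1$. Hence
\begin{equation}\label{decay}
|\nabla^jb|\le C_j\jx^{-1-j},\qquad j\ge0.
\end{equation}

The next lemma combines the pressure splitting of \cite{SWZ} with the logarithmic estimate of \cite{BKM}.

\begin{lemma}\label{press}
Let $u\in V\cap D^2$ solve $Lu=G+\nabla P$, $\cB u=0$, where $P\in\cW^1$ and $\|\nabla u\|_2+\|P\|_1+\|P\|_\infty\le K$. Then
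\[
\|\nabla u\|_6\le C_K(1+\|G\|_2),\qquad\|\nabla u\|_\infty\le C_K\big(\|G\|_{\cW^0}+\log(e+\|\nabla P\|_6)\big).
\]
\end{lemma}

\begin{proof}
As $P\in L^{6/5}$, there is $\Phi\in D^1$ with $\nu\Delta\Phi=P$ and $\partial_n\Phi=0$. Local Neumann estimates give $\|\nabla\Phi\|_{\cW^1}\le C_K$ and $\Phi\in W^{3,6}$. By \eqref{curl}, the field $z=u-\nabla\Phi\in V$ solves $Lz=G$, $\cB z=\nabla\Phi\cdot\nabla n-\alpha\nabla\Phi$. In view of Lemma \ref{ell}, it remains to bound $\|\nabla^2\Phi\|_\infty$.

Cut $\Phi$ off to a ball of fixed size. At the boundary, use normal coordinates and an even cutoff, and reflect evenly. We get a compactly supported $\Psi\in C^{2,1/2}(\R^3)$ with $g^{ij}\partial_i\partial_j\Psi=h$. Here $(g^{ij})$ is elliptic and Lipschitz, $\|h\|_\infty+\|\nabla^2\Psi\|_6\le C_K$, and $\|\nabla h\|_6\le C_K+C\|\nabla P\|_6$. Represent $\Psi$ by the fundamental solution of $g^{ij}(x_0)\partial_i\partial_j$, and split the singular integral of $h$ at radius $\delta<1$. This gives
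\[
|\nabla^2\Psi(x_0)|\le C\delta^{1/2}\|\nabla h\|_6+C(1+|\log\delta|)\|h\|_\infty+C\int_{\R^3}\frac{|\nabla^2\Psi|}{|x-x_0|^2}\,dx.
\]
The last term is at most $C\|\nabla^2\Psi\|_6$. Take $\delta=(e+\|\nabla h\|_6)^{-2}$.
\end{proof}

Finally, we need a lemma on degenerate evolution equations, of a classical type \cite[Chapter III]{Show}. Let $0\le\rho_0\in L^{3/2}$ and define $\sM:V\to V'$ by $\langle\sM z,\phi\rangle=\int\rho_0z\cdot\phi$. Let $\sA\in H^1_t\mathcal L(V,V')$ be symmetric and uniformly coercive, and consider
\begin{equation}\label{ode}
(\sM z)'+\sA z=\ell,\qquad z\in L^2_tV.
\end{equation}

\begin{lemma}\label{lin}
(1) If $\ell\in L^2_tV'$, every solution has $\sqrt{\rho_0}z\in C_tL^2$ and
\[
\tfrac12\tfrac d{dt}\|\sqrt{\rho_0}z\|_2^2+\langle\sA z,z\rangle=\langle\ell,z\rangle.
\]

(2) Let $\ell\in H^1_tV'$, $z_0\in V$ and $\ell(0)-\sA(0)z_0=\sqrt{\rho_0}k_0$ with $k_0\in L^2$. Then there is a solution $z\in H^1_tV$ with $z(0)=z_0$, $\sqrt{\rho_0}z'\in C_tL^2$ and $\|(\sqrt{\rho_0}z')(0)\|_2\le\|k_0\|_2$.

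(3) Let $z$ be any solution and $t_0>0$. If $\ell=\ell_1+\sqrt{\rho_0}k$ with $\ell_1\in W^{1,1}_tV'$ and $k\in L^2_tL^2$, then $z\in L^\infty(t_0,T;V)$ and $\sqrt{\rho_0}z\in H^1(t_0,T;L^2)$. If $\ell\in H^1_tV'$, then $z\in H^1(t_0,T;V)$ and $\sqrt{\rho_0}z'\in L^\infty(t_0,T;L^2)$.
\end{lemma}

\begin{proof}
For (1), reflect $z$ at the endpoints and mollify in time. The identity $\frac d{dt}\|\sqrt{\rho_0}z\|_2^2=2\langle(\sM z)',z\rangle$ holds for the mollifications and their differences. So the mollifications of $\sqrt{\rho_0}z$ converge in $C_tL^2$, and the identity passes to the limit.

Next add $\kappa>0$ times the Riesz map to $\sM$. Then $\sM_\kappa z'+\sA z=\ell$, $z(0)=z_0$, is a linear ordinary differential equation in $V$. For $\ell=\ell_1+\sqrt{\rho_0}k$, testing with $z'$ gives
\[
\langle\sM_\kappa z',z'\rangle+\tfrac d{dt}\big(\tfrac12\langle\sA z,z\rangle-\langle\ell_1,z\rangle\big)=\tfrac12\langle\sA'z,z\rangle-\langle\ell_1',z\rangle+\int\sqrt{\rho_0}k\cdot z'.
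\]
By Gronwall's inequality, $z$ is bounded in $L^\infty_tV$ and $\sqrt{\rho_0}z'$ in $L^2_tL^2$, uniformly in $\kappa$. Under the hypotheses of (2), testing the differentiated equation with $z'$ also gives
\[
\langle\sM_\kappa z',z'\rangle(t)+c\int_0^t\|z'\|_V^2\,ds\le\|k_0\|_2^2+C\int_0^t\big(\|\ell'\|^2+\|\sA'\|^2\big)\,ds.
\]
Let $\kappa\to0$, and apply (1) to the derivative of the weak limit. This proves (2).

For (3), take a smooth $\eta(t)$ that vanishes near $0$ and equals $1$ for $t\ge t_0$. Then $\eta z$ solves \eqref{ode} with right side $\eta\ell+\eta'\sM z$, and $\sM z\in H^1_tV'$. By (1), $\eta z$ is the solution just constructed with $z_0=0$.
\end{proof}

\section{Global existence for large angular velocity}

\subsection{Reduction of the problem}

Put
\[
u=U-\omega b,\qquad v_*=b-\xi,\qquad v=U-\omega\xi=u+\omega v_*,\qquad D_t=\partial_t+v\cdot\nabla.
\]
The fields $u$, $v_*$ and $v$ are tangent to $\partial\Omega$. Define a skew matrix $A$ and a modified material derivative by
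\[
Az=\big((v\cdot\nabla n)\cdot z\big)n-(n\cdot z)\,v\cdot\nabla n,\qquad\dot z=D_tz+Az.
\]
Then \eqref{eq}--\eqref{bc} becomes
\begin{equation}\label{red}
\begin{cases}
\rho_t+\dv(\rho v)=0,\qquad\rho(\dot u+f)=Lu-\nabla P,\\
u(t)\in V,\qquad\cB u=0,\qquad(\rho,u)(0)=(\rho_0,u_0),
\end{cases}
\end{equation}
where $u_0=U_0-\omega(0)b$ and
\[
f=\omega'b+\omega\,v\cdot\nabla b+\omega e_3\times(u+\omega b)-Au.
\]
We write $\acc=\dot u+f=D_tU+\omega e_3\times U$ for the acceleration.

The source is a polynomial in $u$, namely $f=f_0+f_1u+f_2(u,u)$. By \eqref{decay}, $|\partial_t^i\nabla^jf_0|\le C\jx^{-1-j}$ and $|\partial_t^i\nabla^jf_1|\le C\jx^{-j}$ for $i\le2$, while $f_2=f_2(x)$ is smooth and supported in $B_2$. Since $|v|\le C\jx+|u|$,
\begin{equation}\label{f}
\begin{aligned}
|f|&\le C(\jx^{-1}+|u|+|u|^2),\\
|\dot f|&\le C(\jx^{-1}+|u|+|u|^3)+C(1+|u|)|\dot u|.
\end{aligned}
\end{equation}
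The first constant involves $\omega$ only through $\|\omega\|_{W^{1,\infty}}$.

A \emph{strong solution} on $[0,T]$ is a solution of \eqref{red} with
\begin{gather*}
0\le\rho\in C_t(L^1\cap\cW^1),\qquad u\in C_t(V\cap D^2),\\
\nabla u\in L^2_t\cW^1,\qquad\dot u\in L^2_tV,\qquad\sqrt\rho\,\dot u\in C_tL^2.
\end{gather*}
We also use the \emph{linearized problem}. This is \eqref{red} with $v$, $A$ and $f$ computed from a given $\bar u\in L^\infty_tV$ such that
\[
\|\bar u\|_T=\|\nabla\bar u\|_{L^\infty_tH^1}+\|\nabla^2\bar u\|_{L^2_tL^6}+\|\bar u_t+\omega v_*\cdot\nabla\bar u\|_{L^2_tL^6}<\infty.
\]
A strong solution solves it with $\bar u=u$.

For such $\bar u$ we have $\nabla v\in L^2_tL^\infty$ and $\nabla^2v\in L^2_t\cW^0$. Hence the flow $X(t)$ of $v$ is a diffeomorphism of $\overline\Omega$. By Gronwall's inequality, $\nabla X^{\pm1}\in L^\infty_tL^\infty$, $\nabla^2X^{\pm1}\in L^\infty_t\cW^0$ and $X^{\pm1}\in C_tW^{2,6}_\loc$. Composition with $X(t)^{\pm1}$ is therefore bounded on $L^p$ ($p<\infty$), $D^1$, $\cW^1$, $\cW^2$ and $\cE$. By density of $C_c^\infty(\overline\Omega)$ it is strongly continuous in $t$. With $J=\det\nabla X$,
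\begin{equation}\label{lag}
\rho\circ X=\frac{\rho_0}J,\qquad\partial_t\log J=(\dv v)\circ X,\qquad\big|\partial_t|X|\big|\le\|\bar u+\omega b\|_\infty,
\end{equation}
where the last bound uses $\xi\cdot x=0$. In particular $\int\rho=m_0$.

Let $\sO(t,x)$ be the orthogonal matrix with $\sO_t=-(A\circ X)\sO$ and $\sO(0)=I$, and set
\[
\cT(t)z=(\sO z)\circ X^{-1}.
\]
The matrix $\sO-I$ lies in $H^1_tW^{1,\infty}$ and has bounded support. On $\partial\Omega$ we have $An=-v\cdot\nabla n$, that is $\dot n=0$, so $n\circ X=\sO n$ there. Thus $\cT(t)$ is an isomorphism of $V$, and
\[
(\cT z)^{\textstyle\cdot}=\cT z',\qquad\int\rho\,\cT z\cdot\cT\phi=\langle\sM z,\phi\rangle.
\]
For $u=\cT z$, the momentum equation with its boundary conditions is therefore exactly \eqref{ode}, with
\[
\langle\sA z,\phi\rangle=\cA(\cT z,\cT\phi),\qquad\langle\ell,\phi\rangle=\int\big(P\dv\cT\phi-\rho f\cdot\cT\phi\big).
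\]

\begin{lemma}\label{transport}
Let $\|\bar u\|_T<\infty$ and $0\le\rho_0\in L^1\cap\cW^1$. Then $\sA$ and $\ell$ are $H^1$ in time. If $z\in H^1_tV$ solves \eqref{ode} and $u=\cT z$, then
\begin{equation}\label{diff}
\langle(\sM z')'+\sA z',\phi\rangle=\cR(u,\cT\phi)-\int\rho\dot f\cdot\cT\phi\qquad(\phi\in V),
\end{equation}
where $|\cR(u,\phi)|\le C\int[v]([u]+P)[\phi]$. Moreover, with $E=\frac12\cA(u,u)-\int P\dv u$,
\begin{gather}
E'+\|\sqrt\rho\,\dot u\|_2^2\le-\int\rho f\cdot\dot u+C\int[v]([u]+P)[u],\label{E1}\\
\tfrac12\tfrac d{dt}\|\sqrt\rho\,\dot u\|_2^2+\cA(\dot u,\dot u)=\cR(u,\dot u)-\int\rho\dot f\cdot\dot u.\label{E2}
\end{gather}
Here $C$ depends only on $\mu,\lambda,\gamma,\Omega,\alpha$.
\end{lemma}

\begin{proof}
For fields with $\dot u=\dot\phi=0$, let $\cR(u,\phi)$ be the time derivative of $\int P\dv\phi-\cA(u,\phi)$. We compute it in Lagrangian variables, by the rules
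\begin{equation}\label{rules}
\begin{gathered}
\tfrac d{dt}\int h=\int(D_th+h\dv v),\qquad D_tP=-\gamma P\dv v,\\
D_t\phi=\dot\phi-A\phi,\qquad D_t\partial_i\phi=\partial_i(\dot\phi-A\phi)-\partial_iv\cdot\nabla\phi.
\end{gathered}
\end{equation}
The result is the integral of a finite sum of products $c(x)p_1p_2p_3$, where $p_1$, $p_2$, $p_3$ are components of $(v,\nabla v)$, $(u,\nabla u,P)$, $(\phi,\nabla\phi)$ respectively. Each $c$ is either smooth and supported in $B_2$, or constant. In the second case $v,u,\phi$ enter only through their gradients.

This gives the bound for $\cR$. It also gives the regularity of $\sA$ and $\ell$, because $[v]\in L^2_tL^\infty$ and, by \eqref{f} for $\bar u$, $\dot f\in L^2_tL^6$. The right side of \eqref{diff} is $\langle\ell'-\sA'z,\phi\rangle$, so \eqref{diff} is the derivative of \eqref{ode}. Testing \eqref{ode} with $z'$ gives \eqref{E1}. Lemma \ref{lin}(1) applied to \eqref{diff} gives \eqref{E2}.
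\end{proof}

\subsection{Local existence and uniqueness}

We bound a strong norm and contract in a weak one, as in \cite{CCK}.

\begin{proposition}\label{local}
Let $0\le\rho_0\in L^1\cap\cW^1$ and $u_0\in V\cap D^2$ satisfy $\cB u_0=0$ and $-Lu_0+\nabla P(\rho_0)=\sqrt{\rho_0}g$ with $g\in L^2$. Then \eqref{red} has a strong solution on an interval whose length is bounded below in terms of the norms of $\rho_0,u_0,g,\omega$.

A strong solution coincides with any solution that has the same data and satisfies $0\le\rho\in L^\infty_t\cW^1$, $u\in C_t(V\cap D^2)$ and $u_t\in L^2_\loc(\overline\Omega\times(0,T))$.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of $\bar u$ with $\|\bar u\|_T\le K$ and $\|\bar u(0)\|_6\le\|u_0\|_6$. It contains $0$ and is closed in $L^2_tV$. For $\bar u\in\mathcal K$, Lemma \ref{lin}(2) with $k_0=-g-\sqrt{\rho_0}f(0)$ gives a solution $u$ of the linearized problem, which is unique by Lemma \ref{lin}(1).

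Below, $C_0$ denotes constants independent of $K$, and $o(1)$ tends to zero as $T\to0$ for fixed $K$, uniformly on $\mathcal K$. Since $\|\nabla\bar u\|_\infty^2\le C\|\nabla\bar u\|_6\|\nabla\bar u\|_{W^{1,6}}$,
\[
\|[v]\|_{L^2_tL^\infty}+\|\nabla^2v\|_{L^1_t\cW^0}+\|f\|_{L^2_tL^6}+\|\dot f\|_{L^1_tL^6}=o(1).
\]
So for small $T$ the norms of $\cT^{\pm1}$ on $V$, and of $\rho$ and $P$ in $L^1\cap\cW^1$, are at most $C_0$. Also
\[
\|\sqrt\rho f\|_2\le\|\sqrt{\rho_0}f(0)\|_2+\|\sqrt\rho\dot f\|_{L^1_tL^2}\le C_0.
\]
From \eqref{E2} and $z'=\cT^{-1}\dot u$ we get
\begin{gather*}
\|\sqrt\rho\,\dot u\|_{L^\infty_tL^2}+\|\dot u\|_{L^2_tV}\le C_0+o(1)\|u\|_{L^\infty_tV},\\
\|u\|_{L^\infty_tV}\le C_0\big(1+\sqrt T\|\dot u\|_{L^2_tV}\big).
\end{gather*}
Hence these three norms are at most $C_0$. Apply Lemma \ref{ell} to $Lu=\rho(\dot u+f)+\nabla P$, and note that $u_t+\omega v_*\cdot\nabla u=\dot u-\bar u\cdot\nabla u-Au$. This yields $\|u\|_T\le C_0+o(1)$. With $K=2C_0$ and $T$ small, $\bar u\mapsto u$ maps $\mathcal K$ into itself.

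For two inputs, put $\bar w=\bar u_2-\bar u_1$, $w=u_2-u_1$ and $r=\rho_2-\rho_1$. Integrate $r_t+\dv(rv_1)=-\dv(\rho_2\bar w)$ along the flow of $v_1$. Since $\rho_2\in L^\infty_t\cW^1$,
\[
d:=\sup_t\big(\|r\|_{3/2}+\|r\|_2\big)\le C\sqrt T\|\bar w\|_{L^2_tV}.
\]
The difference of the momentum equations is
\[
\rho_2(\partial_t+v_2\cdot\nabla+A_2)w-Lw+\nabla(P_2-P_1)=-r\acc_1+\rho_2G,
\]
where $\acc_1$ is $\dot u+f$ for the first solution and $|G|\le C(1+|\nabla u_1|)|\bar w|$. Test with $\zeta(x/R)w$ and let $R\to\infty$. The cutoff errors vanish because $|v_2|\le C\jx$, $\rho_2|w|^2\in L^1$ and $w\in D^1$. We obtain
\[
\tfrac d{dt}\|\sqrt{\rho_2}w\|_2^2+c\|\nabla w\|_2^2\le Cd^2(1+\|\acc_1\|_6^2)+C\|\sqrt{\rho_2}w\|_2\|\nabla\bar w\|_2.
\]
As $\acc_1$ is bounded in $L^2_tL^6$, it follows that $\|w\|_{L^2_tV}\le C\sqrt T\|\bar w\|_{L^2_tV}$. So for small $T$ there is a fixed point. The continuity in time of $\rho$, of $\sqrt\rho\,\dot u$, and of $u$ in $V$ follows from \eqref{lag} and Lemma \ref{lin}. Continuity of $u$ in $D^2$ then follows from Lemma \ref{ell}.

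The difference estimate uses only the stated properties of the second solution, since $\rho_2=\rho_1+r\in L^\infty_tL^{3/2}$. Applied with $\bar w=w$ on successive short intervals, it proves uniqueness.
\end{proof}

\subsection{\textit{A priori} estimates}\label{core}

Assume the hypotheses of Theorem \ref{main} and $m_0\le1$. In this subsection constants depend only on the quantities allowed for $\varepsilon$, and not on $T$ or $g$. Fix such a constant $E_0\ge1$ with $E(0)\le E_0$, and put
\[
Y=1+\|\sqrt\rho\,\dot u\|_2.
\]

\begin{proposition}\label{apriori}
There is $\varepsilon>0$ such that, if $m_0\le\varepsilon$ and a strong solution satisfies
\begin{equation}\label{boot}
E\le2E_0,\qquad\rho\le2\hat\rho\qquad\text{on }[0,T],
\end{equation}
then $E\le E_0$ and $\rho\le\frac74\hat\rho$ on $[0,T]$.
\end{proposition}

The two bounds are proved in Lemmas \ref{energy} and \ref{density}.

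\begin{lemma}\label{energy}
If \eqref{boot} holds and $m_0$ is small, then $E\le E_0$ and
\begin{gather}
\|\nabla u\|_2\le C,\qquad\|\nabla u\|_6\le CY,\qquad\|\nabla u\|_2+\|\nabla u\|_4+\|u\|_\infty\le Cm_0^{1/12}Y,\label{uY}\\
\int_s^tY^2\,dt'\le C(1+t-s)\qquad(0\le s\le t\le T).\label{Y}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|\rho\|_p+\|P\|_p\le Cm_0^{1/p}$. So $\|\nabla u\|_2\le C$ by coercivity, and $\|\sqrt\rho f\|_2\le C$ by \eqref{f}. Lemma \ref{press} gives $\|\nabla u\|_6\le CY$. Testing the momentum equation with $u$ gives
\[
\cA(u,u)=\int\big(P\dv u-\rho(\dot u+f)\cdot u\big)\le C\big(\|P\|_2+\|\rho\|_{3/2}^{1/2}Y\big)\|\nabla u\|_2,
\]
whence
\begin{equation}\label{gain}
|E|\le C\|\nabla u\|_2\le Cm_0^{1/3}Y.
\end{equation}
Interpolation and \eqref{sob} complete \eqref{uY}.

Since $[v]\le C+[u]$ and $\|[u]\|_3^3\le CY^{3/2}$, the right side of \eqref{E1} is at most $CY^{3/2}$. Therefore
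\begin{equation}\label{key}
E'+\tfrac14Y^2\le C_1.
\end{equation}
For small $m_0$, \eqref{gain} shows that $Y^2>4C_1$ wherever $E\ge1$. Thus $E'<0$ almost everywhere on that set, and $E\le E_0$. Integrating \eqref{key} gives \eqref{Y}.
\end{proof}

\begin{lemma}\label{flux}
For a strong solution, set $\psi=Q(\rho U)$, $\sigma=2\mu\,n\times(u\cdot\nabla n-\alpha u)$ and
\[
H=Q\big(\curl\sigma+\rho U\cdot\nabla U+(\dv U-2\D(U))\nabla\psi\big).
\]
Then $\psi\in C_t\cE$, $H\in L^2_t\cE$, and the effective viscous flux $F=\nu\dv u-P$ equals $D_t\psi+H$. Consequently, at every point of $\overline\Omega$,
\begin{equation}\label{J}
\begin{gathered}
\partial_t\log J=\nu^{-1}P\circ X+h_t,\\
\nu h=\psi\circ X-\psi(0)+\int_0^t(H+\nu\omega\dv b)\circ X\,ds.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The regularity follows from Lemma \ref{ell}(2), because $\rho U\in C_t\cW^1$, $\nabla U\in L^2_t\cW^1$ and $\cW^1$ is an algebra.

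The momentum equation reads $\rho\acc=\nabla F-\mu\curl\curl u$. By \eqref{curl}, $(\mu\curl u-\sigma)\times n=0$ on $\partial\Omega$. So the curl of $\mu\curl u-\sigma$ is orthogonal to all gradients, and
\[
F=Q(\rho\acc+\curl\sigma).
\]
Now take $\varphi(t)\in D^1$ with $D_t\varphi=0$, and differentiate
\[
\int\nabla\psi\cdot\nabla\varphi=\int\rho U\cdot\nabla\varphi
\]
in time. In Lagrangian variables this is a coercive problem with coefficients in $H^1_tL^\infty$ and data in $H^1_tL^2$. Hence $\psi\circ X\in H^1_tD^1$, which justifies the differentiation. Since $D_t\partial_i\varphi=-\partial_iv\cdot\nabla\varphi$, we find
\[
\int\big(\nabla D_t\psi+(\dv v-2\D(v))\nabla\psi\big)\cdot\nabla\varphi=\int\rho(D_tU-U\cdot\nabla v)\cdot\nabla\varphi.
\]
Here $\D(v)=\D(U)$ and $D_tU-U\cdot\nabla v=\acc-U\cdot\nabla U$. Subtracting from the formula for $F$ gives $F-D_t\psi=H$. Finally, \eqref{J} follows from \eqref{lag} and $\nu\dv v=P+F+\nu\omega\dv b$. It holds at every point because its time integral is continuous in $x$.
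\end{proof}

\begin{lemma}\label{density}
If \eqref{boot} holds and $m_0$ is small, then $\rho\le\frac74\hat\rho$.
\end{lemma}

\begin{proof}
By \eqref{sob} and Lemma \ref{ell}(2),
\[
\|\psi\|_\infty\le C(\|\rho\|_3+\|\rho\|_{12})\|U\|_6\le Cm_0^{1/12}.
\]
By \eqref{uY}, $\|U\|_\infty+\|\nabla U\|_6\le CY$, and so $\|\rho U\|_q+\|\nabla\psi\|_q\le Cm_0^{1/12}Y$ for $2\le q\le12$. Estimating the argument of $Q$ in $H$ in $L^2$ and in $L^4$, we get
\[
\|H\|_\infty\le C\big(\|\nabla u\|_2+\|\nabla u\|_4\big)+C\|\nabla U\|_6\sum_{q=3,12}\big(\|\rho U\|_q+\|\nabla\psi\|_q\big)\le Cm_0^{1/12}Y^2.
\]
With \eqref{Y}, this gives
\begin{equation}\label{small}
\|\psi(s)\|_\infty+\|\psi(t)\|_\infty+\int_s^t\|H\|_\infty\,dt'\le C_2m_0^{1/12}(1+t-s).
\end{equation}

Suppose that $\rho>\frac32\hat\rho$ at time $t$ on some particle path. Let $s$ be the last earlier time at which $\rho=\frac32\hat\rho$ on that path. Between $s$ and $t$, the definition of $\hat\rho$ gives $P+\nu\omega\dv b\ge\frac12P(\hat\rho)\ge\frac12P(\bar\rho)$. By \eqref{lag}, \eqref{J} and \eqref{small}, the density at time $t$ satisfies
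\[
\nu\log\frac{\rho}{\frac32\hat\rho}\le-\tfrac12P(\bar\rho)(t-s)+C_2m_0^{1/12}(1+t-s)\le\nu\log\tfrac76,
\]
provided $C_2m_0^{1/12}\le\min\{\frac12P(\bar\rho),\nu\log\frac76\}$.
\end{proof}

\subsection{Estimates on the spatial gradient}

From now on $m_0\le\varepsilon$. By Proposition \ref{apriori} and the continuity of $E$ and $\|\rho\|_\infty$, the estimates of Section \ref{core} hold as long as the strong solution exists. No further smallness is needed, and constants may now depend on $T$ and on all the data.

\begin{lemma}\label{global}
The strong solution exists for all time.
\end{lemma}

\begin{proof}
Suppose that it exists on $[0,T)$ with $T<\infty$. By \eqref{uY} and \eqref{f}, $\|[u]\|_4^4\le CY^3$ and $\|\sqrt\rho\dot f\|_2\le CY^2$. So \eqref{E2} gives
\[
\tfrac d{dt}\|\sqrt\rho\,\dot u\|_2^2+c\|\nabla\dot u\|_2^2\le CY\big(1+\|\sqrt\rho\,\dot u\|_2^2\big).
\]
By \eqref{Y} and Gronwall's inequality, $Y$ is bounded on $[0,T)$ and $\dot u\in L^2_tV$. Hence $\beta=1+\|\rho\acc\|_{\cW^0}$ belongs to $L^2(0,T)$.

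Let $N=e+\|\nabla\rho\|_{\cW^0}$. Lemmas \ref{ell} and \ref{press} give
\[
\|\nabla^2v\|_{\cW^0}\le C(\beta+N),\qquad\|\nabla v\|_\infty\le C(\beta+\log N).
\]
Integrating $D_t\partial_i\rho=-\partial_iv\cdot\nabla\rho-\partial_i(\rho\dv v)$ along the flow, we obtain
\[
N(t)\le N(0)+C\int_0^t\big(\|\nabla v\|_\infty N+\|\nabla^2v\|_{\cW^0}\big)\,ds\le N(0)+C\int_0^t\beta N\log N\,ds.
\]
Thus $N$ is bounded, and so is $\|\nabla u\|_{H^1}$ by Lemma \ref{ell}. Proposition \ref{local}, applied at a time close to $T$ with $g=-\sqrt\rho\,\acc$, extends the solution beyond $T$.
\end{proof}

\subsection{Higher-order estimates}

For the density we use an explicit formula, of the kind familiar from one-dimensional flow \cite{KS}.

\begin{lemma}\label{rho2}
We have $\rho,P\in C_t\cW^2$ and $\jx\sqrt\rho\in L^\infty_tL^\infty$. For $j=1,2$, each of the properties $\jx^j\rho\in H^j$ and $\jx^jP\in H^j$ holds uniformly on $[0,T]$ if it holds at $t=0$.
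\end{lemma}

\begin{proof}
Since $P\circ X=P(\rho_0)J^{-\gamma}$, equation \eqref{J} is linear in $J^\gamma$. Its solution is
\[
J^\gamma=e^{\gamma h}\Big(1+\frac\gamma\nu P(\rho_0)\int_0^te^{-\gamma h}\,ds\Big).
\]
By Lemma \ref{flux}, $h\in C_t\cE$. The bracket is at least $1$, so $\log J\in C_t\cE$. Hence $\rho_0J^{-1}$ and $P(\rho_0)J^{-\gamma}$ lie in $C_t\cW^2$, and we compose with $X^{-1}$. The weighted statements follow from the same formulas, because $|X(t,x)|-|x|$ is bounded by \eqref{lag}.
\end{proof}

\begin{lemma}\label{high}
For every $t_0>0$,
\[
\nabla u\in L^\infty(t_0,T;\cW^2),\qquad\nabla\dot u\in L^\infty(t_0,T;H^1),\qquad\ddot u\in L^2(t_0,T;V).
\]
\end{lemma}

\begin{proof}
Write the right side of \eqref{diff} as $\ell_1+\sqrt{\rho_0}k$, where $\langle\ell_1,\phi\rangle=\cR(u,\cT\phi)$ and $k=-\sqrt{\rho_0}\,\cT^{-1}\dot f\in L^\infty_tL^2$. Differentiate the products $c\,p_1p_2p_3$ in $\cR$ by \eqref{rules}, using
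\[
D_tv=\dot u-Au+\omega'v_*+\omega\,v\cdot\nabla v_*.
\]
As $u$ and $P$ are bounded, this gives
\[
|\langle\ell_1',\phi\rangle|\le C\int\Big((1+[u])[\dot u]+(1+[u])^2([u]+P)\Big)[\cT\phi].
\]
Since $[u]\in L^\infty_t\cW^0$, we conclude that
\begin{equation}\label{l1}
\|\ell_1'\|_{V'}\le C(1+\|\nabla u\|_\infty)(1+\|\nabla\dot u\|_2)\in L^1(0,T).
\end{equation}

In the rest of the proof, time spaces refer to $(t_0,T)$ with $t_0>0$ arbitrary. The first half of Lemma \ref{lin}(3) gives $z'\in L^\infty_tV$ and $\sqrt{\rho_0}z'\in H^1_tL^2$. Then $\nabla u\in L^\infty_t\cW^1$ by Lemma \ref{ell}, so $\ell_1'$ is bounded by \eqref{l1}. The polynomial form of $f$ gives
\[
|k'|\le C|(\sqrt{\rho_0}z')'|+C\sqrt{\rho_0}\big(\jx^{-1}+|z|+|z'|+|z'|^2\big)\in L^2_tL^2.
\]
Thus $\ell_1+\sqrt{\rho_0}k\in H^1_tV'$. The second half of Lemma \ref{lin}(3) gives $\ddot u\in L^2_tV$ and $\sqrt\rho\,\ddot u\in L^\infty_tL^2$.

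Now \eqref{diff} reads $\cA(\dot u,\phi)=\int(G\cdot\phi+\Sigma:\nabla\phi)$, with $G\in L^\infty_tL^2$ and $\Sigma\in L^\infty_tH^1$. In other words, $L\dot u=\dv\Sigma-G$ and $2\mu\cB\dot u=(\Sigma n)_\tau$. Lemma \ref{ell} gives $\nabla\dot u\in L^\infty_tH^1$. Hence $Lu=\rho\acc+\nabla P\in L^\infty_t\cW^1$, and Lemma \ref{ell} gives $\nabla u\in L^\infty_t\cW^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Propositions \ref{local} and \ref{apriori} and Lemmas \ref{global}--\ref{high} give existence, uniqueness, \eqref{upper}, and the assertions of \eqref{class} about $\rho$, $P$ and $\nabla U$. Since $Y$ is bounded on $[0,1]$, \eqref{uY} and \eqref{Y} give $\int_0^t\|U\|_\infty\,ds\le Ct$ for all $t$, with $C$ independent of $t$. The bound on the support follows from \eqref{lag}.

It remains to treat the time derivatives. We have
\begin{gather*}
U^\circ=\acc-U\cdot\nabla U,\qquad U^{\circ\circ}=\acc^\circ-U^\circ\cdot\nabla U-U\cdot\nabla U^\circ,\\
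\acc^\circ=\ddot u+\dot f-A\acc-U\cdot\nabla\acc+\omega e_3\times\acc.
\end{gather*}
By Lemma \ref{high} and the form of $f$, $\acc\in L^\infty(t_0,T;D^1\cap D^2)$ and $\acc^\circ\in L^2(t_0,T;D^1)$. The last line of \eqref{class} follows. Next,
\begin{equation}\label{frames}
U_t=U^\circ+\omega\Theta U,\qquad U_{tt}=U^{\circ\circ}+2\omega\Theta U^\circ+\omega'\Theta U+\omega^2\Theta^2U.
\end{equation}
This gives \eqref{Ut} on bounded sets. It also gives $\sqrt\rho\,U_t\in L^\infty(0,T;L^2)$, because $\jx\sqrt\rho$ is bounded. By interpolation and Sobolev embedding, every term of \eqref{eq} is continuous on $\overline\Omega\times(0,\infty)$, so the solution is classical. It tends to zero at infinity because $\rho(t),U(t)\in W^{1,6}$.

Finally, let $\jx^2\rho_0$ and $\jx^2P(\rho_0)$ belong to $H^2$. The interior $H^2$ estimate for $L$, scaled to dyadic shells and summed, gives for $j=1,2$
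\begin{equation}\label{shell}
\|\jx^j\nabla^{j+1}Z\|_2\le C\big(\|\jx^j\nabla^{j-1}LZ\|_2+\|\jx^{j-1}\nabla^jZ\|_2+\|\nabla^{j+1}Z\|_2\big).
\end{equation}
We have $LU=\rho\acc+\nabla P$ and
\[
LU^\circ=\rho\acc^\circ-\dv(\rho U)\acc-\nabla(U\cdot\nabla P+\gamma P\dv U).
\]
By Lemma \ref{rho2}, $\jx^2LU\in L^\infty(t_0,T;H^1)$ and $\jx LU^\circ\in L^2(t_0,T;L^2)$. So \eqref{shell} yields
\[
\jx\nabla^2U,\ \jx^2\nabla^3U\in L^\infty(t_0,T;L^2),\qquad\jx\nabla^2U^\circ\in L^2(t_0,T;L^2).
\]
These control the required derivatives of $\Theta U$, $\Theta^2U$ and $\Theta U^\circ$. The three fields lie in $\jx L^2$, by Hardy's inequality, so their constants at infinity vanish and they belong to $D^1$. Now \eqref{frames} gives \eqref{Ut} on $\Omega$. \qed

\section{Proof of Theorem \ref{counter}}

Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1=\chi(0)$.

\subsection{The density bound}

Let $\cS$ be the closed unit ball centred at $\frac12e_1$. (A dilation, with $\alpha$ rescaled, puts it inside $B_1$ and leaves the Jacobians below unchanged.) Put $\theta=\mu/\nu\in(0,1)$, $\alpha=2/\theta$, $y=x-\frac12e_1$, $r=|y|$ and $q=\frac12e_2$, so that $\xi=e_3\times y+q$. We claim that
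\[
b=\frac{2\alpha}{3+2\alpha}\frac{e_3\times y}{r^3}+\beta\Big((1+\theta)\frac qr+(1-\theta)\frac{(q\cdot y)y}{r^3}\Big)+\Big(\beta-\frac12\Big)\nabla\frac{q\cdot y}{r^3},
\]
where
\[
\beta=\frac{3(1+\alpha)}{2\big(3+\theta+\alpha(2+\theta)\big)}.
\]
Each of the three terms is annihilated by $L$, and $(b-\xi)\cdot y=0$ at $r=1$. The part of $b-\xi$ tangent to the spheres $r=\text{const}$ is $g_1(r)\,e_3\times y/r+g_2(r)q_\tau$, with
\[
g_1=\frac{2\alpha}{(3+2\alpha)r^2}-r,\qquad g_2=\frac{\beta(1+\theta)}r+\frac{\beta-1/2}{r^3}-1.
\]
The slip condition amounts to $g_i'(1)=(1+2\alpha)g_i(1)$, which holds for $i=1,2$. This proves the claim.

The equator $y=(\cos\vartheta,\sin\vartheta,0)$ is invariant under the flow of $v_*=b-\xi$. Put $\kappa_1=3/(3+2\alpha)$ and $\kappa_2=\beta/(2+2\alpha)$, so that $\frac16<\kappa_2/\kappa_1<\frac14$. On the equator the flow satisfies
\[
\frac{d\vartheta}{ds}=-(\kappa_1+\kappa_2\cos\vartheta),\qquad\dv b=-\theta\beta\sin\vartheta=-2\theta(1+\alpha)\frac d{ds}\log(\kappa_1+\kappa_2\cos\vartheta).
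\]
The path starting from the point $x_0$ with $\vartheta=\pi$ reaches $\vartheta=0$ at some time $s_*$. Along it,
\[
\exp\int_0^{s_*}\dv b\,ds=\Big(\frac{\kappa_1-\kappa_2}{\kappa_1+\kappa_2}\Big)^{2\theta(1+\alpha)}\le\Big(\frac57\Big)^4<\frac13.
\]

Choose $t_1>0$ with $t_1P(2\bar\rho)\le\nu\log\frac54$, and $0\le\omega\in C_c^\infty(0,t_1)$ with integral $s_*$. Take $U_0=0$ and $\rho_0=\bar\rho\,\chi^4((x-x_0)/\delta)$. These data satisfy \eqref{data1}--\eqref{data3}, and $m_0\to0$ as $\delta\to0$. By \eqref{uY} and \eqref{Y}, $\int_0^{t_1}\|u\|_\infty\,dt\to0$. So $X(t,x_0)$ converges uniformly on $[0,t_1]$ to the path of $\omega v_*$.

If $\rho\le2\bar\rho$ held throughout, then \eqref{J} and \eqref{small} would give
\[
J(t_1,x_0)\le\tfrac54\cdot\tfrac13+o(1)<\tfrac12
\]
for small $\delta$. The density at $X(t_1,x_0)$ would then be $\bar\rho/J>2\bar\rho$, a contradiction. \qed

\subsection{The time derivative at infinity}

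Take $U_0=0$ and
\[
\rho_0=\sum_k|k|^{-2}\chi^4\big(|k|(x-k)\big),
\]
where $k$ runs over the points of $\mathbb Z^2\times\{0\}$ with $|k|\ge k_*\ge3$. The supports are disjoint and have finite total volume. The functions $\jx^2\rho_0$, $\jx\nabla\rho_0$, $\nabla^2\rho_0$, $\nabla^2P(\rho_0)$ and $g=\rho_0^{-1/2}\nabla P(\rho_0)$ (extended by zero) are bounded. So the data are admissible, $\jx\rho_0\in H^1$, and $m_0\to0$ as $k_*\to\infty$.

For almost every $t>0$, the function $\tilde F=\nu\dv U-P\in H^2$ solves $\Delta\tilde F=\dv(\rho\acc)$. By Lemmas \ref{rho2} and \ref{high}, $\jx\Delta\tilde F\in L^2$. Estimate \eqref{shell}, which also holds for $\Delta$, gives $\nabla\Theta\tilde F\in L^2$. By \eqref{frames},
\[
\nu\nabla\dv U_t-\omega\nabla\Theta P=\nu\nabla\dv U^\circ+\omega\nabla\Theta\tilde F\in L^2.
\]
It is therefore enough to show that $\nabla\Theta P\notin L^2$.

Write $P(t)=\sum P_k$, where $P_k$ is carried by the image under $X(t)$ of the $k$-th support. The map $X(t)$ is bi-Lipschitz and changes the distance to the $x_3$-axis by a bounded amount. So for large $|k|$, $P_k$ is supported in a ball of radius $C/|k|$ whose distance from the axis is comparable to $|k|$, and $\|P_k\|_2^2\ge c|k|^{-4\gamma-3}$. On scalars $\Theta$ is the angular derivative. Poincar\'e's inequality, first in the angle and then in the ball, gives
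\[
\|P_k\|_2\le C|k|^{-2}\|\Theta P_k\|_2\le C|k|^{-3}\|\nabla\Theta P_k\|_2.
\]
Hence $\|\nabla\Theta P\|_2^2\ge c\sum|k|^{3-4\gamma}$, summed over large $|k|$. This diverges for $\gamma\le5/4$. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{CL} G. Cai and J. Li, Existence and exponential growth of global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D bounded domains, \emph{Indiana Univ. Math. J.} 72 (2023); arXiv:2102.06348.

\bibitem{CLL} G. Cai, J. Li and B. L\"u, Global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D exterior domains, arXiv:2112.05586.

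\bibitem{CZ} T. Chen and Y. Zhang, Global existence theorem for the three-dimensional isentropic compressible Navier--Stokes flow in the exterior of a rotating obstacle, arXiv:2112.07920.

\bibitem{CCK} Y. Cho, H. J. Choe and H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} 83 (2004), 243--275.

\bibitem{Des} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier--Stokes equations, \emph{Comm. Partial Differential Equations} 22 (1997), 977--1008.

\bibitem{FH} J. Fan and X. Huang, Global strong solutions and asymptotic behavior for arbitrarily large initial data of the 2D compressible Navier--Stokes equations with transport entropy, arXiv:2512.18976.

\bibitem{FJLL} X. Fan, S. Jiang, J. Li and B. L\"u, Global dynamics of large smooth solutions to the two-dimensional compressible Navier--Stokes system with Navier-slip boundary conditions, arXiv:2611.20264.

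\bibitem{FLL} X. Fan, J. Li and J. Li, Global existence of strong and weak solutions to 2D compressible Navier--Stokes system in bounded domains with large data and vacuum, \emph{Arch. Ration. Mech. Anal.} 245 (2022), 239--278.

\bibitem{FP} R. Farwig and M. Pokorn\'y, A linearized model for compressible flow past a rotating obstacle: analysis via modified Bochner--Riesz multipliers, \emph{Z. Anal. Anwend.} 34 (2015), 285--308.

\bibitem{Hishida} T. Hishida, An existence theorem for the Navier--Stokes flow in the exterior of a rotating obstacle, \emph{Arch. Ration. Mech. Anal.} 150 (1999), 307--348.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{HLX} X. Huang, J. Li and Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 65 (2012), 549--585.

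\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.

\bibitem{KNN} S. Kra\v{c}mar, \v{S}. Ne\v{c}asov\'a and A. Novotn\'y, The motion of a compressible viscous fluid around rotating body, \emph{Ann. Univ. Ferrara} 60 (2014), 189--208.

\bibitem{Li} J. Li, Global small solutions of heat conductive compressible Navier--Stokes equations with vacuum: smallness on scaling invariant quantity, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 899--919.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{NS} A. Novotn\'y and I. Stra\v{s}kraba, \emph{Introduction to the Mathematical Theory of Compressible Flow}, Oxford University Press, 2004.

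\bibitem{Show} R. E. Showalter, \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}, American Mathematical Society, 1997.

\bibitem{SS} C. G. Simader and H. Sohr, A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains, in \emph{Mathematical Problems Relating to the Navier--Stokes Equation}, World Scientific, 1992, 1--35.

\bibitem{SWZ} Y. Sun, C. Wang and Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, \emph{J. Math. Pures Appl.} 95 (2011), 36--47.

\bibitem{WZ} H. Wen and C. Zhu, Global solutions to the three-dimensional full compressible Navier--Stokes equations with vacuum at infinity in some classes of large data, \emph{SIAM J. Math. Anal.} 49 (2017), 162--221.

\bibitem{XZ} L. Xu and X. Zhong, Global well-posedness for the compressible Navier--Stokes equations in 3D bounded domains under a new smallness condition, arXiv:2610.23091.

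\end{thebibliography}

\end{document}
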